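\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\T}{\top}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Linear Regression with Heavily Permuted Data:\\ The Computational Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When responses and predictors are brought together by record linkage, some of the pairs are mismatched. We ask how many correct pairs a polynomial-time estimator needs. For $n$ observations of $d$ standard Gaussian predictors, we show that the answer is $\sqrt{nd}$ up to a factor $d^{\eps}$. The lower bound assumes circular security of learning with errors, the assumption behind fully homomorphic encryption. Above the threshold, one matrix--vector product recovers the regression vector. Below it, no efficient estimator is even correlated with that vector, although at high signal-to-noise ratio exhaustive search succeeds with polynomially fewer correct pairs. For randomly permuted data, the lower bound holds at signal-to-noise ratios up to $\min\{d^{1/2-\eps},\sqrt{n/d}\}$. If the mismatched responses come from an external population, it holds at every polynomial signal-to-noise ratio. The reduction runs a Metropolis chain on an encrypted key. This shows that continuous learning with errors stays hard given side information that may be far more informative than the key is long.
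\end{abstract}

\section{Introduction}

Fitting a regression model presupposes that we know which response belongs to which vector of predictors. In a linked file only some of the pairs are correct, and the analyst is not told which. Slawski and Ben-David \cite{SB} showed that robust regression handles the case of few mismatches. This paper determines how far efficient methods can go in the opposite direction. Under a standard cryptographic assumption, the number of correct pairs they need is the geometric mean of the sample size and the dimension.

\subsection{Background and Motivation}

Linkage on quasi-identifiers such as names or locations produces mismatches, and weak identifiers produce many. Methods that treat mismatches as outliers or as a mixture component are fast. Methods that search over permutations or regression vectors take exponential time. The slow methods can exploit the fact that all correct pairs lie close to one hyperplane, so they tolerate more mismatches as the noise decreases. Can a fast method do the same?

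The concluding section of \cite{SB} points to a possible gap between the two kinds of method. Worst-case NP-hardness cannot establish such a gap, because the data are random. What is needed is an average-case lower bound that covers every efficient estimator.

\subsection{Problem statement}

The rows $\x_1,\dots,\x_n$ of $X$ are independent $N(0,I_d)$ vectors and $\nrm{\beta^*}=1$. The errors $\epsilon_i$ are independent $N(0,\sigma^2)$ variables, and $\SNR=\sigma^{-2}\ge1$. Each index is placed in an unobserved set $I$ independently with probability $\alpha$. We consider two models.
\begin{itemize}
\item[(\textbf P)] \emph{Permuted data.} $\y=\Pi^*X\beta^*+\boldsymbol\epsilon$, where $\Pi^*$ fixes the indices in $I$ and permutes the others uniformly at random.
\item[(\textbf M)] \emph{Mixture model.} $y_i=\x_i^\T\beta^*+\epsilon_i$ for $i\in I$, and $y_i=\wt\x_i^\T\beta^*+\epsilon_i$ for $i\notin I$, where the $\wt\x_i$ are unobserved independent copies of the $\x_i$.
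\end{itemize}
Model (\textbf P) is that of \cite{SB}, with a random permutation that moves about $k=(1-\alpha)n$ indices. Model (\textbf M), used in \cite{SDB}, describes a survey linked to a much larger register. In both models about $\alpha n$ pairs are correct.

We let $d\to\infty$ with $d\le n\le d^{O(1)}$. An \emph{efficient estimator} is a family of randomized circuits of polynomial size that outputs a unit vector $\wh\beta$. It may depend on $n,d,\alpha,\sigma$. In all lower bounds, $\beta^*$ is uniform on $\mathbb S^{d-1}$ unless stated otherwise.

\medskip\noindent\textbf{Notation.} We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\nrm\cdot$ for the Euclidean or spectral norm, $\TV$ for total variation distance, and $\sort(a)$ for the increasing rearrangement of $a$. We put $\z=X\beta^*$. Constants $C$ may change from line to line. A quantity is \emph{negligible} if it is $d^{-K}$ or less eventually, for every $K$. Algorithms are described in real arithmetic and are to be run with polynomially many bits. Outside events of negligible probability, the operations we use are well conditioned and no comparison is close to a tie.

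\subsection{Prior work}

The bias caused by mismatches, and its correction when the linkage probabilities are known, are classical \cite{Neter,LL}. The convex relaxation in \cite{SB} is analysed for at most $c(n-d)/\log(n/k)$ mismatches.

For completely shuffled data, least squares is NP-hard in the worst case \cite{PWC}, while lattice reduction solves the noiseless problem \cite{HSS}. Statistical thresholds are studied in \cite{PWC,LWX,GWX}. Li \cite{Li} shows that low-degree polynomials fail at detection. These lower bounds do not say how many correct pairs make the problem tractable.

The closest results concern a related model, in which a fraction $1-\alpha$ of the responses carries additive errors independent of the predictors. Efficient estimators succeed there once $\alpha n\gtrsim\sqrt{nd}$ \cite{GL,DNS}. Diakonikolas, Gao, Kane, Lafferty and Pensia \cite{DGKLP} conjecture that this is necessary. They prove that statistical query algorithms need $\alpha n\gtrsim n^{1/2}d^{1/4}$, up to logarithms, for a specially chosen discrete Gaussian error law. Compton and Schramm \cite{CS} record that conjecture as open, and identify the smaller threshold $n^{1/4}d^{3/4}$ for Gaussian errors. In our models the law of the outliers cannot be chosen. Under (\textbf P), moreover, the responses reveal the empirical distribution of $X\beta^*$.

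We borrow several tools. Continuous learning with errors (LWE) is due to \cite{BRST}, and our passage from LWE samples to Gaussian vectors follows \cite{GVV}. Mixtures of discrete Gaussians with varying spacing appear in the reduction of \cite{DKMR}. Homomorphic evaluation comes from \cite{Gentry,GSW}, and the Markov chain is the preconditioned Crank--Nicolson sampler \cite{CRSW}. Lemma \ref{lem:transport} can be read as an algorithmic counterpart of the bound on transport cost by Fisher information \cite{OV}.

\subsection{Summary of Contributions}

We prove a lower bound that matches the simplest efficient estimator up to a factor $d^\eps$. It applies to all efficient estimators and excludes any constant correlation with $\beta^*$. Table \ref{tab} gives an overview. The main tool is Theorem \ref{theo:side}, a general hardness result for continuous LWE with side information.

\begin{table}[h]
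\centering
\begin{tabular}{|l|l|c|c|}
\hline
Model & Range of $\SNR$ & Exhaustive search & Efficient estimators\\
\hline
(\textbf P) & up to $\min\{d^{1/2-\eps},\sqrt{n/d}\}$ & $\sqrt{nd}\,\SNR^{-1/4}+d$ & $\sqrt{nd}$ (Theorem \ref{theo:perm})\\
(\textbf M) & any polynomial & $\sqrt{nd}\,\SNR^{-1/4}+d$ & $\sqrt{nd}$ (Theorem \ref{theo:mix})\\
\hline
\end{tabular}
\caption{Number of correct pairs. The third column is sufficient up to logarithms. The fourth is necessary and sufficient up to a factor $d^\eps$, under assumption (\textbf C) below.}\label{tab}
\end{table}

\section{Main results}

We first record what can be achieved. We then state the hardness assumption, the two lower bounds, and the general result from which they follow.

\subsection{Estimation with and without computational constraints}

\begin{prop}\label{prop:upper}
The following hold under (\textbf P) and under (\textbf M), for every unit vector $\beta^*$.
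\begin{itemize}
\item[(a)] If $\alpha n/\sqrt{nd}\to\infty$, then $\nrm{X^\T\y/\nrm{X^\T\y}-\beta^*}\to0$ in probability.
\item[(b)] Let $H=d\log(3/\sigma)$, and let $\wh\beta$ maximize $|\{i:|y_i-\x_i^\T b|\le\sigma\}|$ over a $\sigma$-net of the sphere with at most $e^H$ points. If $\alpha n\ge C(\sqrt{n\sigma H}+H)$, then $\p(\nrm{\wh\beta-\beta^*}\le4\sigma)\to1$.
\end{itemize}
\end{prop}

\noindent Both parts use standard arguments and serve as benchmarks. Only the second benefits from small noise.

\subsection{The hardness assumption}

For an integer $r$, let $q=2^{\lceil\log^3r\rceil}$. Let $\chi$ be the law on $\Z\cap[-r,r]$ with weights proportional to $e^{-j^2/(2r)}$. The \emph{key} is $s=(s_1,\dots,s_{r-1},1)$, with independent $s_j\sim\chi$. An \emph{LWE sample} is a vector $a\in\Z_q^r$ whose first $r-1$ entries are uniform and which satisfies $\scp as\equiv e\pmod q$ for an independent $e\sim\chi$. Let $G=I_r\otimes(1,2,4,\dots,q/2)$. An \emph{encryption} of a bit $\mu$ is a matrix $A+\mu G$, where the columns of $A$ are independent LWE samples \cite{GSW}.
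\begin{itemize}
\item[(\textbf C)] Every family of circuits of size polynomial in $r$, given encryptions of the binary digits of $s$ and polynomially many further LWE samples, finds $s$ with probability smaller than any inverse polynomial in $r$.
\end{itemize}
Without the encrypted digits this is ordinary LWE, which is supported by worst-case lattice problems \cite{Regev,ACPS}. With them it is the key-recovery form of the circular security assumption used for fully homomorphic encryption; see \cite{Gentry,GSW,MV}. It is not known to follow from ordinary LWE. The only property of $\chi$ that we use is the bound on its support.

\subsection{Permuted data: a negative result}

\begin{theo}\label{theo:perm}
Assume (\textbf C) and fix $\eps\in(0,1/2)$. Consider model (\textbf P) with
\[
1\le\alpha n\le d^{-\eps}\sqrt{nd},\qquad \SNR\le\min\{d^{1/2-\eps},\sqrt{n/d}\}.
\]
Then $\scp{\wh\beta}{\beta^*}\to0$ in probability for every efficient estimator $\wh\beta$.
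\end{theo}

\noindent With Proposition \ref{prop:upper}(a), this locates the computational threshold at $\sqrt{nd}$ correct pairs. With part (b), it gives a polynomial gap between computation and information whenever $n\ge d^{1+c}$ for some $c>0$. For example, take $n=d^2$ and $\SNR=d^{1/2-\eps}$. Exhaustive search succeeds with $d^{11/8+\eps}$ correct pairs, whereas every efficient estimator fails with $d^{3/2-\eps}$.

If $\alpha n\to\infty$, then $\Pi^*$ has at least $\alpha n/2$ fixed points with probability tending to one. So the theorem also rules out efficient estimators that work for all $k$-sparse permutations with $k=n-\alpha n/2$.

\subsection{The mixture model at any polynomial SNR}

\begin{theo}\label{theo:mix}
Assume (\textbf C) and fix $\eps\in(0,1/2)$. Consider model (\textbf M) with $1\le\alpha n\le d^{-\eps}\sqrt{nd}$ and $\SNR\le d^{O(1)}$. Then $\scp{\wh\beta}{\beta^*}\to0$ in probability for every efficient estimator $\wh\beta$.
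\end{theo}

\noindent For $\SNR\ge n^2$, exhaustive search needs only $O(d\log n)$ correct pairs. The hard phase then covers essentially the whole range from $d$ to $\sqrt{nd}$.

\subsection{Continuous LWE with side information}

Fix the density $f(v)\propto\exp\{-1/((v-1)(2-v))\}$ on $(1,2)$, which is smooth on $\R$. Let $B\supseteq[-1,1]$ be an interval of polynomial size. A \emph{comb observation} $(\x,y)$ with frequency $\omega$ and parameter $\beta$ is generated as follows:
\begin{enumerate}
\item Draw $y$ uniformly from $B$, draw $v\sim f$, and put $h=1/(\omega v)$.
\item Draw $z$ from $y+h\Z$ with probabilities proportional to $\phi(z)$.
\item Draw $\x\sim N(z\beta,I_d-\beta\beta^\T)$.
\end{enumerate}
A family of laws $(P_\beta)$ with positive densities $\psi_\beta$ is \emph{tractable} if circuits of polynomial size can sample from $P_\beta$ and evaluate $\log(\psi_{\beta'}/\psi_\beta)$ to polynomially many bits.

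\begin{theo}\label{theo:side}
Assume (\textbf C). Fix $\delta\in(0,1/10]$ and put
\[
r=\lfloor d^\delta\rfloor,\qquad\omega=r^3,\qquad w=5\sqrt{r/d}.
\]
Let $W\subseteq\R^d$ be a known subspace of dimension $m\ge d/2$, and let $\beta_0\perp W$ be known with $\nrm{\beta_0}\le1/2$. Let $\beta^*=\beta_0+(1-\nrm{\beta_0}^2)^{1/2}\theta^*$, where $\theta^*$ is uniform on the unit sphere of $W$. Let $(P_\beta)$ be a tractable family with
\begin{equation}\label{eq:stable}
\sup_{\nrm{\beta-\beta'}\le w}\TV(P_\beta,P_{\beta'})\to0.
\end{equation}
An efficient estimator receives $L\sim P_{\beta^*}$ and, independently given $\beta^*$, polynomially many comb observations with frequency $\omega$ and parameter $\beta^*$. The responses of the latter are perturbed by independent $N(0,\tau^2)$ errors with $1/\tau\le d^{O(1)}$. Then $\scp{\wh\beta}{\theta^*}\to0$ in probability.
\end{theo}

\noindent Here is the idea. The usual reduction places $\beta^*$ in the direction $Rs$, where $R$ is a public random matrix. Without the key, one cannot generate $L$ for that vector. Nor can $L$ be guessed, since it may carry on the order of $d^{1-\delta}/\log d$ bits, far more than the key.

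We therefore reverse the order. The reduction generates $L$ from a vector of its own. From this vector it starts a Metropolis chain for the posterior given $L$, driven by Gaussian increments whose weighted sum is $Rs/\nrm s$. The end point is an exact posterior draw, so it can play the role of the true parameter. By \eqref{eq:stable} few proposals are rejected, so the end point lies close to the direction $Rs$. The reduction never sees this point. The chain is run under encryption, and that suffices to generate comb observations for it.

To obtain Theorems \ref{theo:perm} and \ref{theo:mix}, we split the mismatched data into comb observations, a few exact linear equations, and a remainder that satisfies \eqref{eq:stable}.

\section{Conclusion}

Under (\textbf C), efficient regression with mismatched data needs $\sqrt{nd}$ correct pairs, up to a factor $d^\eps$. In the stated ranges, the advantage that exhaustive search draws from small noise is not available to any fast method. Three questions remain. The first is to extend Theorem \ref{theo:perm} to larger SNR; it does not reach the regime in which completely shuffled data identify $\beta^*$ or $\Pi^*$. The second is to replace (\textbf C) by ordinary LWE. The third is to remove the factor $d^\eps$.

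\appendix

\section{Proof of Proposition \ref{prop:upper}}

Condition on the matching and let $F$ be the number of correct pairs. In both parts $\alpha n\to\infty$, so $F\ge\alpha n/2$ with probability tending to one.

(a) Write $X^\T\y=\scp\z\y\beta^*+(I_d-\beta^*\beta^{*\T})X^\T\y$. Given $(\z,\y)$, the second term is centered Gaussian with covariance $\nrm\y^2(I_d-\beta^*\beta^{*\T})$, so its norm is $O_P(\sqrt{nd})$. The variable $\scp\z\y$ has mean $F$ and variance $O(n)$. The claim follows.

(b) Fix a net point $b$. For a mismatched pair, $y_i-\x_i^\T b\sim N(0,2+\sigma^2)$. Its indicator therefore has a mean that is at most $\sigma$ and does not depend on $b$. Under (\textbf M) these indicators are independent. Under (\textbf P) they split into three independent families, by coloring the cycles of $\Pi^*$ with three colors.

For a correct pair, the mean is at least $1/2$ if $\nrm{b-\beta^*}\le\sigma$, and at most $1/4$ if $\nrm{b-\beta^*}>4\sigma$. By Bernstein's inequality and a union bound, with probability $1-O(e^{-H})$ all counts are within $C'(\sqrt{n\sigma H}+\sqrt{FH}+H)$ of their means. This is less than $F/8$ if $C$ is large enough. \qed

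\section{Proof of Theorems \ref{theo:perm} and \ref{theo:mix}}

Take $r,\omega,w$ from Theorem \ref{theo:side} with $\delta=\eps/10$, and put $A=10\sqrt{\log n}$. The hypotheses give
\begin{equation}\label{eq:param}
1/n\le\alpha\le d^{-\eps},\qquad n\alpha^2\le d^{1-2\eps},\qquad r^{10}\le d^\eps.
\end{equation}

\subsection*{Splitting the data}

Consider i.i.d.\ rows $(\x_i,y_i^\circ)$ from model (\textbf M) with $\sigma=0$. In each row, the component of $\x$ orthogonal to $\beta^*$ is an independent Gaussian. The response is standard normal, and given $y^\circ=y$ the law of $z=\x^\T\beta^*$ is $(1-\alpha)\phi(z)\,dz+\alpha\delta_y(dz)$.

Define
\[
D(u)=\frac1{|u|}\sum_{j\ge1}f(j/|u|),\qquad D(0)=0.
\]
This function vanishes for $|u|\le1/2$. By Poisson summation it equals $\sum_{j\in\Z}\wh f(j|u|)$ for $u\ne0$. Hence $D$ is smooth and bounded by a constant $D_0\ge1$, and $D'$ decays faster than any power.

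Let $\Gamma_{y,h}=h\sum_{j\in\Z}\phi(y+jh)\delta_{y+jh}$. For $h\le1/\omega$, Poisson summation shows that its mass is $1+O(e^{-\omega^2})$. Let $h=1/(\omega v)$ with $v\sim f$, and let $\bar h=\E h\in[1/(2\omega),1/\omega]$. Substituting $z=y+jh$ in each term with $j\neq0$ gives
\[
\E\,\Gamma_{y,h}(dz)=\bar h\,\phi(y)\,\delta_y(dz)+D(\omega(z-y))\,\phi(z)\,dz .
\]
Put
\[
B=\{y:\phi(y)\ge4D_0\alpha/\bar h\},\qquad\rho(y)=\frac{\alpha\,\mathbf 1_B(y)}{\bar h\,\phi(y)}.
\]
For large $d$ we have $[-1,1]\subseteq B\subseteq[-A,A]$, and $\phi\ge1/n$ on $B$. The conditional law of $z$ now splits as
\begin{equation}\label{eq:split}
\underbrace{\{1-\alpha-\rho(y)D(\omega(z-y))\}\,\phi(z)\,dz}_{\text{smooth}}
+\underbrace{\rho(y)\,\E\,\Gamma_{y,h}(dz)}_{\text{comb}}
+\underbrace{\alpha\mathbf 1_{B^c}(y)\,\delta_y(dz)}_{\text{exact}} .
\end{equation}
The factor in braces lies in $[1/2,1]$. We may thus give each row one of three \emph{types}, with probabilities that do not depend on $\beta^*$. Integrating the first term against $\phi(y)\,dy$ gives
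\begin{equation}\label{eq:special}
\p(\text{the row is not smooth}\mid z)=\alpha+\frac\alpha{\bar h}\int_BD(\omega(z-y))\,dy\le C\alpha\omega A=o(1).
\end{equation}
In particular, at least $n/2$ rows are smooth with probability tending to one.

\medskip\noindent\emph{Comb rows.} Since $\phi\rho$ is constant on $B$, a comb row is within $O(e^{-\omega^2})$ of a comb observation in total variation.

\medskip\noindent\emph{Exact rows.} We have $\p(y^\circ\notin B)\le C\alpha\omega$. So the expected number of exact rows is at most $Cn\alpha^2\omega$, and with probability tending to one there are at most $d^{1-\eps}$ of them. Collect them in $(X_0,\y_0)$, where $\y_0=X_0\beta^*$. Let $W=\ker X_0$, and let $\beta_0$ be the solution of $X_0\beta=\y_0$ of least norm.

The joint law of $(\beta^*,X_0,\y_0)$ is invariant under simultaneous rotations of $\beta^*$ and the rows of $X_0$. Hence, given the exact rows, $\beta^*$ is uniform on the intersection of the sphere with $\beta_0+W$. This is the prior of Theorem \ref{theo:side}.

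Next, $X_0X_0^\T=\y_0\y_0^\T+ZZ^\T$, where $Z$ is a standard Gaussian matrix with $d-1$ columns. With probability tending to one, $ZZ^\T\succeq(d/4)I$ and all responses are at most $A$ in absolute value. Then $m\ge d/2$ and
\begin{equation}\label{eq:beta0}
\nrm{\beta_0}^2=\y_0^\T(X_0X_0^\T)^{-1}\y_0\le4A^2d^{-\eps}\to0 .
\end{equation}

\noindent\emph{Smooth rows.} Relative to $N(0,I_{d+1})$, a smooth row with parameter $\beta$ has density
\[
g_\beta(\x,y)\propto1-\alpha-\rho(y)D(\omega(\x^\T\beta-y)).
\]
The normalizing constant does not depend on $\beta$, and $1/2\le g_\beta\le2$. Let $Q_\beta$ be the joint law of the smooth rows, given their number.

\begin{lemma}\label{lem:smooth}
Let $\beta,\beta'$ be unit vectors with $\nrm{\beta-\beta'}\le w$. Let $\bar Q$ be the law under which the smooth rows are i.i.d.\ with density $(g_\beta+g_{\beta'})/2$. Then $\TV(Q_\beta,\bar Q)\to0$, uniformly in $\beta,\beta'$.
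\end{lemma}

\begin{proof}
Join $\beta$ to $\beta'$ by a great circle arc $\beta_t$ of unit speed and length at most $2w$. For $\x\sim N(0,I_d)$, the variables $\x^\T\beta_t$ and $\x^\T\dot\beta_t$ are independent and standard normal. By Cauchy--Schwarz, for $y\in B$,
\[
\E_\x\{D(\omega(\x^\T\beta-y))-D(\omega(\x^\T\beta'-y))\}^2\le4w^2\omega^2\int D'(\omega(z-y))^2\phi(z)\,dz .
\]
On $|z-y|\le1/A$ we have $\phi(z)\le e\,\phi(y)$, so this region contributes at most $C\phi(y)/\omega$ to the integral. The rest contributes at most $n^{-10}\le\phi(y)/\omega$, because $D'$ decays rapidly and $\omega/A$ exceeds a positive power of $n$. The $\chi^2$-divergence for one row is therefore at most
\[
Cw^2\omega\int_B\rho(y)^2\phi(y)^2\,dy\le Cw^2\alpha^2\omega^3A .
\]
By \eqref{eq:param}, $n$ times this bound is at most $Cr^{10}Ad^{-2\eps}\to0$. Tensorization of the Kullback--Leibler divergence and Pinsker's inequality finish the proof.
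\end{proof}

\subsection*{Completing the proof of Theorem \ref{theo:mix}}

Condition on the types and the exact rows, and give both to the estimator. Let $L$ consist of the smooth rows. This family is tractable. It satisfies \eqref{eq:stable} by Lemma \ref{lem:smooth} and the triangle inequality.

Take $\tau=\sigma$. An estimator that has the data of Theorem \ref{theo:side} can add noise to the smooth and exact responses, and so assemble a sample from (\textbf M). Theorem \ref{theo:side} applies to every sequence of conditioning values in the high-probability events above. Its conclusion therefore holds uniformly over those values, and $\scp{\wh\beta}{\theta^*}\to0$ unconditionally. By \eqref{eq:beta0}, also $\scp{\wh\beta}{\beta^*}\to0$. \qed

\subsection*{Completing the proof of Theorem \ref{theo:perm}}

We add a noisy copy of $\sort(\z)$ to the side information, and assign its entries to the rows according to the ranks of $\y^\circ$. This requires two lemmas, which are proved in Appendices \ref{app:sort} and \ref{app:merge}.

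\begin{lemma}\label{lem:sort}
Let $(a_j,b_j)$, $j\le n$, be independent square-integrable pairs, each of them exchangeable. Suppose that at least $n/2$ of the $a_j$ have a density that is at least $\phi/2$. Let $E_j=\{|a_j|\vee|b_j|\le A\}$. Then
\[
\E\nrm{\sort(a)-\sort(b)}^2\le\sum_{j=1}^n\E\left[\frac{C|a_j-b_j|}{n\,\phi(a_j)}\mathbf 1_{E_j}+(a_j-b_j)^2\mathbf 1_{E_j^c}\right].
\]
\end{lemma}

\noindent In both applications below, Gaussian tails make the terms with $E_j^c$ sum to $O(n^{-10})$.

Let $\mathrm{rk}(i)$ be the rank of $y_i^\circ$ in $\y^\circ$, and put $\wt z_i=\sort(\z)_{\mathrm{rk}(i)}$. Define $\Pi^*$ as follows. It fixes $I$. For $i\notin I$, if $y_i^\circ$ is the $j$th smallest response outside $I$, then $(\Pi^*\z)_i$ is the $j$th smallest entry of $\z$ outside $I$. Given $(\beta^*,X,I)$, the responses outside $I$ are i.i.d. So $\Pi^*$ has the law required in (\textbf P) and is independent of $(\beta^*,X)$.

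\begin{lemma}\label{lem:merge}
With probability tending to one, $\nrm{\wt\z-\Pi^*\z}^2\le C\alpha\log^3n$.
\end{lemma}

\noindent\emph{i) The side information.} For a smooth row put $z_i^\sharp(\beta)=\x_i^\T\beta$. For every other row, let $z_i^\sharp$ be an independent draw from the law of $z$ given that the row is not smooth. We call these draws \emph{fillers}; they do not depend on $\beta$. Condition on the types, the exact rows and the fillers. Under $P_\beta$, let $L$ consist of the smooth rows and of
\[
\mathbf u\sim N\big(\sort(\z^\sharp(\beta)),\sigma^2I_n\big).
\]
This family is tractable. For $\nrm{\beta-\beta'}\le w$,
\[
\TV(P_\beta,P_{\beta'})\le\TV(Q_\beta,\bar Q)+\TV(Q_{\beta'},\bar Q)+\sigma^{-1}\E_{\bar Q}\nrm{\sort(\z^\sharp(\beta))-\sort(\z^\sharp(\beta'))}.
\]
The first two terms tend to zero by Lemma \ref{lem:smooth}.

Under $\bar Q$, each pair $(\x_i^\T\beta,\x_i^\T\beta')$ is exchangeable, as one sees by applying the reflection that swaps $\beta$ and $\beta'$. Its law lies between $1/2$ and $2$ times the corresponding Gaussian law. For that Gaussian law, $\E(|a-b|\mid a)\le Cw$ when $|a|\le A$. The fillers form constant pairs. Lemma \ref{lem:sort} thus bounds the expected squared norm by $CwA$. Since $\sigma^2\ge d^{-1/2+\eps}$, we get
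\[
wA/\sigma^2\le C\sqrt r\,Ad^{-\eps}\to0.
\]
So \eqref{eq:stable} holds. Take $\tau=n^{-3}$. As in the proof of Theorem \ref{theo:mix}, no efficient estimator is correlated with $\beta^*$, even when it is given $X$, $\mathbf u$, and $\y^\circ$ with $N(0,\tau^2)$ errors on the comb rows.

\medskip\noindent\emph{ii) Producing permuted data.} With probability tending to one, errors of size $\tau$ do not change the ranks of $\y^\circ$. The estimator can therefore form $y_i=u_{\mathrm{rk}(i)}$. Write $\z^\sharp=\z^\sharp(\beta^*)$. Given everything except the noise in $\mathbf u$, the vector $\y$ is Gaussian with covariance $\sigma^2I_n$. Its mean is at distance $\nrm{\sort(\z^\sharp)-\sort(\z)}$ from $\wt\z$.

Without conditioning on the types, the pairs $(z_i,z_i^\sharp)$ are i.i.d.\ and exchangeable, with standard normal marginals. Their entries differ only on rows that are not smooth. By Lemma \ref{lem:sort} and \eqref{eq:special},
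\[
\E\nrm{\sort(\z^\sharp)-\sort(\z)}^2\le C\alpha\omega A^3.
\]
We have $\sigma^2\ge\sqrt{d/n}\ge\alpha d^\eps$ and $\omega\le d^{0.3\eps}$. Together with Lemma \ref{lem:merge}, this shows that the mean of $\y$ is within $o_P(\sigma)$ of $\Pi^*\z$. Hence the law of $(\beta^*,X,\y)$ is within $o(1)$ of model (\textbf P) in total variation. An efficient estimator that violated the theorem would contradict i). \qed

\section{Proof of Theorem \ref{theo:side}}

For nonzero $b\in W$ write $\beta(b)=\beta_0+(1-\nrm{\beta_0}^2)^{1/2}b/\nrm b$. Let $N(0,I_W)$ denote the standard Gaussian law on $W$. The first lemma moves a posterior draw close to a prescribed random vector.

\begin{lemma}\label{lem:transport}
Let $b_0\sim N(0,I_W)$ and $L\sim P_{\beta(b_0)}$, and let $p\sim N(0,I_W)$ be independent of both. Under \eqref{eq:stable}, there is an efficient randomized map $(L,b_0,p)\mapsto b$ such that $(L,b)$ has the same law as $(L,b_0)$ and $\E\nrm{b-p}=o(\sqrt m)$.
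\end{lemma}

\begin{proof}
Put $\eta=\sqrt{r/m}$, $\gamma=\sqrt{1-\eta^2}$ and $T=d^2$. Let $c_j=\eta\gamma^{T-j}/\sqrt{1-\gamma^{2T}}$ for $1\le j\le T$, so that $\sum_jc_j^2=1$. Draw independent $\zeta_j\sim N(0,I_W)$ and set
\[
\xi_j=\zeta_j+c_j\Big(p-\sum_lc_l\zeta_l\Big).
\]
The $\xi_j$ are i.i.d.\ $N(0,I_W)$ and independent of $(L,b_0)$, and $\sum_jc_j\xi_j=p$.

At step $j$, propose $b'=\gamma b_{j-1}+\eta\xi_j$. Accept it with probability
\[
\min\{1,\psi_{\beta(b')}(L)/\psi_{\beta(b_{j-1})}(L)\},
\]
and otherwise put $b_j=b_{j-1}$. Output $b=b_T$. The proposal is reversible for $N(0,I_W)$, so the chain preserves the posterior of $b_0$ given $L$. Thus every $(L,b_j)$ has the law of $(L,b_0)$.

Let $J_j$ be the indicator of a rejection at step $j$. Given $(b_{j-1},\xi_j)$, we have $L\sim P_{\beta(b_{j-1})}$. The conditional mean of $J_j$ is therefore $\TV(P_{\beta(b_{j-1})},P_{\beta(b')})$. Also,
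\[
\nrm{\beta(b')-\beta(b_{j-1})}\le\frac{2\eta\nrm{\xi_j}}{\gamma\nrm{b_{j-1}}}\le3\eta\le w
\]
with probability tending to one. So $\varrho=\E J_j$, which does not depend on $j$, tends to zero.

Unrolling the recursion $b_j=\gamma b_{j-1}+\eta\xi_j+J_j\{(1-\gamma)b_{j-1}-\eta\xi_j\}$ gives
\[
b_T=\gamma^Tb_0+\sqrt{1-\gamma^{2T}}\,p+(1-\gamma)\sum_j\gamma^{T-j}J_jb_{j-1}-\eta\sum_j\gamma^{T-j}J_j\xi_j .
\]
Here $\gamma^T$ is negligible. By Cauchy--Schwarz, the third term has expected norm at most $\sqrt{\varrho m}$.

For the last term, let $\bar\xi_j$ be the conditional mean of $J_j\xi_j$ given $L$, $b_0$ and the first $j-1$ steps. For every unit vector $e$ we have $|\scp{\bar\xi_j}e|\le\E|\scp{\xi_j}e|\le1$. Hence
\[
\Big\lVert\eta\sum_j\gamma^{T-j}\bar\xi_j\Big\rVert\le\frac\eta{1-\gamma}\le2\sqrt{m/r}.
\]
The vectors $J_j\xi_j-\bar\xi_j$ are martingale differences, so
\[
\E\Big\lVert\eta\sum_j\gamma^{T-j}(J_j\xi_j-\bar\xi_j)\Big\rVert^2\le\max_j\E\big(J_j\nrm{\xi_j}^2\big)\le\sqrt{3\varrho}\,m .
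\]
Each error term is thus $o(\sqrt m)$ in expected norm.
\end{proof}

The second lemma is a standard consequence of homomorphic evaluation, and is proved in Appendix \ref{app:fhe}. Let $\varpi$ be the uniform density on $[-q^{-1/2},q^{-1/2}]\subset\R/\Z$.

\begin{lemma}\label{lem:fhe}
Suppose we are given the encrypted digits of $s$, one fresh LWE sample, and a circuit that computes a number $\mu(s)\in\R/\Z$ to accuracy $1/q$. Then we can efficiently produce $a\in(\R/\Z)^r$ with the following property. Conditionally on $s$, the encrypted digits and the circuit, the law of $a$ is within negligible total variation distance of the law with density $\varpi(\scp as-\mu(s))$.
\end{lemma}

Now suppose that, for some constant $c>0$ and infinitely many $d$, an efficient estimator satisfies $\p(|\scp{\wh\beta}{\theta^*}|\ge c)\ge c$. Let $N\geq1$ be its number of comb observations. We recover $s$ from the input of (\textbf C). The argument works for each fixed key, and uses $1\le\nrm s\le r^{3/2}$. Put $\hat s=s/\nrm s$.

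\medskip\noindent\emph{i) The hidden parameter.} The reduction draws $b_0$, $L$ and the random coins of Lemma \ref{lem:transport}. It also draws a $d\times r$ matrix $R$ with independent $N(0,I_W)$ columns. These choices determine the following efficiently computable functions of $s$. Put
\[
p=R\hat s,\qquad R'=R(I_r-\hat s\hat s^\T).
\]
Let $b$ be the output of Lemma \ref{lem:transport} on $(L,b_0,p)$. Let $\theta$ be the normalized projection of $b$ onto the orthogonal complement of $\mathrm{range}(R')$. Finally put $\beta=\beta(\theta)$.

The vector $p$ is $N(0,I_W)$, and $R'$ is independent of $(p,L,b)$. The range of $R'$ is a uniformly random subspace of $W$ of dimension $r-1$. Hence, with probability tending to one,
\[
\nrm{\theta-b/\nrm b}\le2\sqrt{2r/m}\le w,\qquad\nrm R\le2\sqrt d .
\]
By Lemma \ref{lem:transport}, it follows that $\nrm{\theta-p/\sqrt m}\to0$ in probability. Since $R'^\T\theta=0$ and $R^\T\beta_0=0$, we have exactly
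\begin{equation}\label{eq:align}
R^\T\beta=\lambda s,\qquad\lambda=(1-\nrm{\beta_0}^2)^{1/2}\scp p\theta/\nrm s .
\end{equation}
With probability tending to one, $\lambda\in[\sqrt d/(2r^{3/2}),\,2\sqrt d]$.

Given $(b,R')$, the law of $L$ is $P_{\beta(b)}$. By \eqref{eq:stable}, replacing it with $P_{\beta(\theta)}$ changes the joint law of $(\theta,R',L)$ by $o(1)$ in total variation. By rotation invariance, the modified law has the following description:
\begin{itemize}
\item[($\ast$)] $\theta$ is uniform on the unit sphere of $W$. Given $\theta$, the range of $R'$ is a uniformly random subspace of $W\cap\theta^\perp$ of dimension $r-1$, and $L\sim P_{\beta(\theta)}$ independently of $R'$.
\end{itemize}

\noindent\emph{ii) The comb observations.} Cover the above range of $\lambda$ by a geometric grid with ratio $1+1/(Nd)$. The grid has polynomial size. The reduction picks a grid point $\hat\lambda$ uniformly at random. We condition on the event that it is the point nearest to $\lambda$. This event has inverse polynomial probability, and conditioning on it does not change the law of the variables in i).

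To produce one observation, draw $y$ uniformly from $B$ and $v\sim f$. Put
\[
\kappa=\frac r{\omega v\hat\lambda},\qquad h=\frac{\kappa\lambda}r .
\]
The reduction knows $\kappa$, while $h$ is an efficiently computable function of $s$. On the events in i), $\kappa\nrm R\le4r^{-1/2}<1$. So the reduction can draw $\x'\sim N(0,I_d-\kappa^2RR^\T)$. It then applies Lemma \ref{lem:fhe} to
\[
\mu(s)=(y-\x'^\T\beta)/h\bmod1
\]
and obtains $a$. It draws $g$ from $(a+\Z^r)/r$ with probabilities proportional to $e^{-\nrm g^2/2}$, and sets $\x=\kappa Rg+\x'$. It outputs $\x$, together with $y$ plus an $N(0,\tau^2)$ error.

We compute the law of this output, conditionally on all variables in i). By Poisson summation, the normalizing constant in the draw of $g$ is independent of $a$ up to a factor $1+O(re^{-r^2})$. Up to negligible error, the density of $(g,\x')$ given $(y,v)$ is therefore the product Gaussian density multiplied by $\varpi(r\scp gs-\mu(s))$. By \eqref{eq:align},
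\[
\x^\T\beta=hr\scp gs+\x'^\T\beta,
\]
so this multiplier equals $\varpi((\x^\T\beta-y)/h)$. It depends on $(g,\x')$ only through $\x$. Under the product Gaussian law, $\x\sim N(0,I_d)$. Thus $\x$ has the standard Gaussian density multiplied by $\varpi((\x^\T\beta-y)/h)$.

Since $\Gamma_{y,h}=h\sum_j\phi(y+jh)\delta_{y+jh}$ has mass $1$ up to a negligible error, this law has another description. Draw $e\sim\varpi$, and then draw $\x$ as in a comb observation with spacing $h$ and response $y+he$. Three discrepancies from the required observation remain:
\begin{itemize}
\item The law of $y+he$ differs from the uniform law on $B$ by $O(q^{-1/2})$.
\item Reporting $y$ instead of $y+he$, before the noise is added, costs $O(q^{-1/2}/\tau)$.
\item We have $1/h=\omega v\hat\lambda/\lambda$ rather than $\omega v$. Since $f$ is smooth, this costs $O(1/(Nd))$.
\end{itemize}
The first two are negligible. Summing over the $N$ observations, the output is within $o(1)$ of $N$ independent noisy comb observations with parameter $\beta$.

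\medskip\noindent\emph{iii) Recovering the key.} Run the estimator on $L$ and these observations. Up to $o(1)$ in total variation, its input has the law stated in the theorem with $\theta^*=\theta$, and is independent of $R'$ given $\theta$. So $|\scp{\wh\beta}\theta|\ge c$ with probability at least $c-o(1)$.

By ($\ast$), the projection of $\wh\beta$ onto $\mathrm{range}(R')$ has expected squared norm at most $(r-1)/(m-1)$ under the modified law. By Markov's inequality its norm is at most $r/\sqrt d$ with probability tending to one. With probability at least $c-o(1)$, we therefore have
\[
R^\T\wh\beta=t\,s+R'^\T\wh\beta,\qquad|t|=\frac{|\scp p{\wh\beta}|}{\nrm s}\ge\frac{c\sqrt d}{2r^{3/2}},\qquad\nrm{R'^\T\wh\beta}\le2r .
\]
Recall that $s_r=1$ and $|s_j|\le r$. Dividing $R^\T\wh\beta$ by its last entry gives $s$ with entrywise error $O(r^{7/2}/\sqrt d)=o(1)$, and rounding gives $s$ exactly.

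The reduction has size polynomial in $d$, hence in $r$. It succeeds with inverse polynomial probability for infinitely many $r$. This contradicts (\textbf C). \qed

\section{Proof of Lemma \ref{lem:sort}}\label{app:sort}

Let $a^{(j)}$ be $a$ with $a_j$ replaced by $b_j$. The operators $K_jF=\E(F(a^{(j)})\mid a)$ are commuting self-adjoint contractions on $L^2$. For any two such operators, $(I-K)(I-K')\succeq0$. By induction, $I-\prod_jK_j\preceq\sum_j(I-K_j)$. This yields the inequality of Efron--Stein type
\[
\E\nrm{\sort(a)-\sort(b)}^2\le\sum_j\E\nrm{\sort(a)-\sort(a^{(j)})}^2 .
\]
The points $a_l$ with $l\ne j$ cut the interval $V$ between $a_j$ and $b_j$ into pieces. The squared norm in the $j$th term is the sum of the squared lengths of these pieces. It is at most $(a_j-b_j)^2$, and it equals
\[
\int_V\int_V\mathbf 1\{\text{no $a_l$ with $l\neq j$ lies between $t$ and $t'$}\}\,dt\,dt' .
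\]
Let $\phi_*=\phi(a_j)\wedge\phi(b_j)$, which is the minimum of $\phi$ on $V$. Given $(a_j,b_j)$, the integrand has expectation at most $\exp\{-(n/2-1)\phi_*|t-t'|/2\}$. So the integral has expectation at most $C|a_j-b_j|/(n\phi_*)$. Use this bound on $E_j$, together with $1/\phi_*\le1/\phi(a_j)+1/\phi(b_j)$ and exchangeability. \qed

\section{Proof of Lemma \ref{lem:merge}}\label{app:merge}

Let $a_1<\dots<a_{n_0}$ and $b_1<\dots<b_{n_0}$ be the values of $z_i$ and of $y_i^\circ$ for $i\notin I$. Call the values $z_i=y_i^\circ$ with $i\in I$ the \emph{inliers}. Given $I$, these are three independent standard normal samples. Put
\[
\ell=\log n,\qquad\nu(t)=n\min\{\Phi(t),1-\Phi(t)\},\qquad\nu_0=1/(\alpha\ell).
\]
By \eqref{eq:param}, $\nu_0/\ell^2\to\infty$. Define the \emph{size} of an interval as $n$ times its Gaussian measure. With probability tending to one, $n_0\ge n/2$ and the following hold:
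\begin{itemize}
\item Every interval of size $S$ contains $n_0S/n+O(\sqrt{S\ell}+\ell)$ of the $a_j$, and likewise of the $b_j$.
\item Every interval of size $S$ contains at most $C(\alpha S+\ell)$ inliers.
\item No inlier $t$ has $\nu(t)<\nu_0$.
\end{itemize}
The first two follow from Bernstein's inequality and a union bound over $O(n^2)$ intervals. The third fails with probability at most $2\alpha\nu_0=2/\ell$. We work on this event. It has three consequences.

First, an interval that contains at most $J$ of the $a_j$, or at most $J$ of the $b_j$, has size at most $C(J+\ell)$. Second, counting from the nearer tail gives, for every $t$,
\begin{equation}\label{eq:rank}
\big||\{j:a_j\le t\}|-|\{j:b_j\le t\}|\big|\le C(\sqrt{\nu(t)\ell}+\ell).
\end{equation}
Third, let $t$ and $t'$ be entries of $\z$ whose ranks differ by $J$. Suppose that $\nu(t)\ge\nu_0/2$ and $J\le C\sqrt{\nu(t)\ell}$. The interval between them has size at most $C(J+\ell)=o(\nu(t))$. Since $n\phi\ge\nu/2$ everywhere, we obtain
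\begin{equation}\label{eq:gap}
|t-t'|\le C(J+\ell)/\nu(t).
\end{equation}

Consider $i\in I$, and put $t=z_i=(\Pi^*\z)_i$. The ranks of $t$ in $\y^\circ$ and in $\z$ differ by the left side of \eqref{eq:rank}. By \eqref{eq:gap},
\[
(\wt z_i-t)^2\le C\ell/\nu(t).
\]

Next consider $i\notin I$ with $y_i^\circ=b_j$, so that $(\Pi^*\z)_i=a_j$. The rank of $b_j$ in $\y^\circ$ and the rank of $a_j$ in $\z$ differ by the number $J$ of inliers between $a_j$ and $b_j$. If $J=0$, then $\wt z_i=a_j$. By \eqref{eq:rank} at $t=a_j$ and the first consequence, the interval between $a_j$ and $b_j$ has size at most $C(\sqrt{\nu(a_j)\ell}+\ell)$. So $J\ge1$ forces $\nu(a_j)\ge\nu_0/2$, and then $J\le C(\alpha\sqrt{\nu(a_j)\ell}+\ell)$. By \eqref{eq:gap},
\[
(\wt z_i-a_j)^2\le C\{\alpha^2\ell/\nu(a_j)+\ell^2/\nu(a_j)^2\}.
\]

For $S\ge\nu_0/2$, the region $\{S\le\nu\le2S\}$ contains at most $C(\alpha S+\ell)$ inliers and at most $CS$ of the $a_j$. Its contribution to $\nrm{\wt\z-\Pi^*\z}^2$ is at most $C(\alpha\ell+\ell^2/S)$. Summing over the $O(\ell)$ dyadic values of $S$ gives $C(\alpha\ell^2+\ell^2/\nu_0)\le C\alpha\ell^3$. \qed

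\section{Proof of Lemma \ref{lem:fhe}}\label{app:fhe}

We recall the construction of \cite{GSW} with the bootstrapping of \cite{Gentry}. Let $N_0=r\log_2q$ be the number of columns of $G$. Say that a matrix $M$ \emph{encodes} a bit $\mu$ with noise $E$ if every entry of $s^\T M-\mu s^\T G$ is at most $E$ in absolute value modulo $q$. The encrypted digits have noise $r$, and $0$ and $G$ encode the two constants without noise.

Let $G^{-1}(M)$ be the matrix of binary digits of $M$, so that $G\,G^{-1}(M)=M$. If $M_1$ and $M_2$ encode $\mu_1$ and $\mu_2$ with noise $E$, then $G-M_1G^{-1}(M_2)$ encodes $1-\mu_1\mu_2$ with noise $(N_0+1)E$. This evaluates a NAND gate.

Suppose that $M$ encodes $\mu$ with noise less than $q/4$. Its last column $c$ satisfies $\scp cs\equiv\mu q/2$ up to the noise. For fixed $c$, the bit $\mu$ is therefore obtained from the digits of $s$ by one iterated addition and a comparison. This is a NAND circuit of polynomial size and depth $O(\log r)$. Evaluating it on the encrypted digits gives a new encoding of $\mu$ with noise
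\[
E_0=r(N_0+1)^{O(\log r)}=2^{O(\log^2r)}.
\]
For large $r$ we have $(N_0+1)E_0<q/4$. By refreshing in this way after every gate, we can evaluate any circuit on $s$ with final noise $E_0$.

Apply this to the binary digits of the integer that approximates $q\mu(s)$. From the encoding of the digit of weight $2^j$, take the column in which the last row of $G$ equals $2^j$. Since $s_r=1$, the sum $c$ of these columns satisfies
\[
\scp cs\equiv q\mu(s)+O(E_0\log q)\pmod q.
\]
Add the fresh LWE sample to $c$. Then add a vector that is uniform on $[0,1)^{r-1}\times[-\sqrt q,\sqrt q]$, and divide by $q$. Call the result $a$.

The first $r-1$ entries of $a$ are uniform on $(\R/\Z)^{r-1}$. Given these entries and the error of the fresh sample, $\scp as-\mu(s)$ has the density $\varpi$ shifted by at most $2^{O(\log^2r)}/q$. The total variation distance from the claimed law is thus at most $2^{O(\log^2r)}/\sqrt q$, which is negligible. \qed

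\end{document}
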